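# Exact Logic Gates and Non-Abelian Statistics in Chern-Simons-Higgs Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when braiding in the SU(2) Chern-Simons-Higgs theory produces an exact CNOT gate that can be used in a register of any size. In the symmetric phase at level $k$, the answer depends on the denominator $\ell$ of the topological spin $2/(k+2)$ of the Higgs quantum. If $\ell$ is a prime power, exact CNOT circuits on $n$ qubits need a number of anyons of order $2^n$, whatever the encoding. This covers the Ising and Fibonacci anyons, and the same lower bound holds for the vortices of the broken phase at every spin. If $\ell$ is not a prime power and $4\mid k$, we construct a qubit out of fewer than $k$ anyons which can control an arbitrary braid exactly. The NOT, CNOT, controlled-Z and Toffoli gates are then explicit finite braids, with no error, leakage or measurement. The two results settle the question at every level divisible by four.

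PACS: 11.15.Yc, 03.67.-a, 03.67.Pp

## 1 Introduction

A topological quantum computer stores information in the fusion space of non-Abelian anyons and processes it by braiding them [1]. The gate depends only on the topology of the braid, which protects it against local noise. Usually, however, a braid only approximates the desired gate, and moves a small part of the state out of the computational space. It is natural to ask when the basic logic gates are themselves braiding matrices.

Brozeguini and Marino [2] found such a case in the broken phase of the Chern-Simons-Higgs (CSH) theory. For self-adjoint combinations of vortices and anti-vortices of spin $s=1/4$, the monodromy matrices of the two- and four-point functions are the NOT and CNOT gates. A computer needs more: the same gate must be available between any two of $n$ qubits, using a manageable number of particles.

In this work we study that requirement in both phases of the theory. Let $k$ be the level, and let $\ell$ be the denominator of $2/(k+2)$ in lowest terms.

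We first show that if $\ell$ is a power of a prime $p$, exact CNOT circuits on $n\ge5$ qubits need at least $2^{n-1}-1$ anyons of spin $1/2$. This is optimal up to a factor of about four. It follows that no encoding of qubits in neutral blocks has an exact CNOT gate, however large the blocks and whatever ancillas are used. For odd $p$ the same is true of the controlled-Z gate. The vortex gates of [2] meet the same exponential obstruction at every $s$.

We then show that if $\ell$ is not a prime power and $4\mid k$, which first happens at $k=28$, the controlled version of every braid is again a braid. All reversible classical circuits are then executed exactly, with fewer than $k$ anyons per qubit and no continuous parameter to tune. For $4\mid k$ this gives a necessary and sufficient condition for an exact CNOT gate. We do not settle the levels with $4\nmid k$ at which $\ell$ is not a prime power.

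Several earlier results are related to ours. Approximate universality of $SU(2)_k$ anyons was proved in [3], and approximate CNOT and Toffoli braids were constructed in [4, 5, 6]. From [4] we take the idea of letting the charge of a cluster act as the control. An exact entangling gate for Fibonacci anyons is known if measurements are allowed [7]. Exact entangling braids of six Fibonacci anyons were sought in [8, 9]. Exact Toffoli braids are known for the fluxes of non-solvable finite gauge groups [10, 11], where the braid group has finite image. Our construction works in theories where the image is dense.

On the negative side, Freedman and Wang [12] excluded exact large Fourier transforms by a number-field argument, which does not constrain permutation matrices such as CNOT. For Ising anyons, some Clifford gates were excluded in [13] by counting the finite image. Our obstruction applies to infinite images and to all encodings. It combines three known tools: reduction modulo a prime, familiar from integral TQFT [14]; the free-fermion form of the braiding at $q=-1$ [15, 16]; and the Feit–Tits analysis of group extensions [17, 18].

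## 2 The Chern-Simons-Higgs Theory

### 2.1 Broken and symmetric phases

The theory consists of an SU(2) Chern-Simons field coupled to an adjoint Higgs field.

In the broken phase we use the description of [2]. An exchange of two points sends each correlation function of the vortex fields $\Psi,\Psi^\dagger$ to another one, times a phase. Passing to $\Psi\pm\Psi^\dagger$ is a change of basis. We need only one consequence: *pure braids*, which return every particle to its own position, act by commuting matrices.

In the symmetric phase the Higgs field is massive. We take the long-distance theory to be $SU(2)_k$ Chern-Simons theory [19], where $k\geq1$ is the renormalized level. Its anyons have SU(2) spin $j=0,\frac12,\dots,\frac k2$. The Higgs quantum has $j=1$, and $j=\frac12$ is carried by a heavy doublet source. Our results for this phase are statements about the braid representations of these anyons. We write

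$$r=k+2,\qquad q=e^{2\pi i/r},\qquad \ell=\text{order of }q^2 .$$

Thus $\ell=r$ for odd $r$, and $\ell=r/2$ for even $r$.

### 2.2 Braiding rules

We label a charge by $x=2j+1\in\{1,\dots,r-1\}$. Its twist is $\theta_x=q^{(x^2-1)/4}$. An anyon of spin $j$ is equivalent to a bundle of $2j$ anyons of spin $1/2$ fused to maximal spin. So $N$ anyons of arbitrary spins are a special case of at most $kN$ anyons of spin $1/2$. From now on all anyons of the symmetric phase have spin $1/2$.

Let $\sigma_i$ exchange anyons $i$ and $i+1$, and let $e(g)$ be the exponent sum of a braid $g$. We use the following standard rules [20].

**(a)** The exchange has eigenvalues

$$\sigma_i=q^{1/4}\ \text{ on the triplet},\qquad \sigma_i=-q^{-3/4}\ \text{ on the singlet}. \tag{1}$$

**(b)** Taking one anyon around a cluster of charge $x$ is an operator $M$ with eigenvalues

$$\frac{\theta_{x\pm1}}{\theta_x\theta_2}=q^{(-1\pm x)/2}. \tag{2}$$

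The full twist of a cluster of $c$ anyons with charge $x$ acts as $\theta_x/\theta_2^{\,c}$.

**(c)** A neutral cluster, such as a singlet pair, passes over or under other anyons with no effect. If a cluster has maximal spin, so does every part of it.

**(d)** The anyon model is the semisimple quotient of the tilting modules of quantum $sl_2$. Hence the algebra generated by braids on a fusion space of $N$ anyons is a quotient of the one generated by the operators $q^{1/4}R_i$ on $(\mathbb C^2)^{\otimes N}$. With $t=q^{-1}$, the operator $R_i$ acts on sites $i,i+1$ by

$$R|00\rangle=|00\rangle,\quad R|11\rangle=|11\rangle,\quad R|01\rangle=|10\rangle,\quad R|10\rangle=(1-t)|10\rangle+t|01\rangle. \tag{3}$$

In particular, every eigenvalue of a braid $g$ on a fusion space is $q^{e(g)/4}$ times an eigenvalue of the corresponding matrix $R(g)$.

### 2.3 Encodings

A *block encoding* stores each qubit in a two-dimensional subspace of the fusion space of a fixed neutral cluster. A gate is *exact* if some braid acts as that gate on the code, up to an overall phase. The braid may involve further anyons, provided they start and end in a fixed state. By rule (c), blocks can be rearranged freely. An exact gate is therefore available between any of $n$ blocks, using $O(n)$ anyons in total.

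Our lower bound applies to a much weaker notion. We say that $N$ anyons *support CNOT circuits on $n$ bits* if their state space contains linearly independent nonzero subspaces $W_z$, $z\in\mathbb F_2^n$, with the following property. For all $i\ne j$, some braid maps every $W_z$ onto $W_{\mathrm{CNOT}_{ij}z}$. This allows arbitrary phases and auxiliary degrees of freedom, and assumes no tensor product structure.

## 3 Braiding Matrices at Prime-Power Levels

In this section $\ell$ is a power of a prime $p$. Then either $r$ is a power of $p$, or $p$ is odd and $r$ is twice a power of $p$. Every level $k\le9$ is of this kind.

### 3.1 Reduction modulo a prime

Let $\mathfrak p$ be a maximal ideal containing $p$ in the ring of all algebraic integers. A root of unity is congruent to $1$ modulo $\mathfrak p$ exactly when its order is a power of $p$. So $t\equiv1$ in the first case, and $t\equiv-1$ in the second.

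The matrices $R(g)$ have entries in $\mathbb Z[q]$. Restrict them to the span of the $N$ basis states with a single $1$, which carries the Burau representation, and reduce modulo $\mathfrak p$. This defines a homomorphism

$$\pi:B_N\longrightarrow GL(N,p).$$

We claim that $\pi(g)$ determines all of $R(g)$ modulo $\mathfrak p$.

If $t\equiv1$, then (3) reduces to the exchange of two sites. So $\pi(g)$ is the permutation matrix of $g$, and $R(g)$ reduces to the same permutation of the sites.

If $t\equiv-1$, identify the state having ones at $i_1<\dots<i_c$ with $v_{i_1}\wedge\dots\wedge v_{i_c}$. The Burau matrix sends $v_i\mapsto(1-t)v_i+tv_{i+1}$ and $v_{i+1}\mapsto v_i$. It therefore multiplies $v_i\wedge v_{i+1}$ by $-t\equiv1$. Comparing with (3), we see that $R(g)$ reduces to the action of $\pi(g)$ on the exterior algebra.

In both cases $\pi(g)=1$ implies $R(g)\equiv1$. The eigenvalues of $R(g)$ are then algebraic integers congruent to $1$. With rule (d), this gives:

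**Lemma 1.** *Let $\pi(g)=1$. If the ratio of two eigenvalues of $g$ on a fusion space is a root of unity, then its order is a power of $p$.*

### 3.2 The group of CNOT circuits

The CNOT gates on $n$ bits generate $L=GL(n,2)$. We take $n\ge5$. Then $L$ is non-Abelian simple, its Schur multiplier is trivial, and its proper subgroups have index at least $2^n-1$ [21, 22]. We need to know how small a group mapping onto $L$ can be. The argument follows Feit and Tits [17], and we give it in full.

Call a finite group $G$ a *cover* if it maps onto $L$ and no proper subgroup does. Every finite group mapping onto $L$ contains a cover. Let $\Phi$ be the kernel of the map from a cover $G$ to $L$. The definition has these immediate consequences:

- $G$ is perfect, and its proper subgroups have index at least $2^n-1$.
- Every proper normal subgroup lies in $\Phi$, so every nontrivial quotient of $G$ is a cover.
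- $\Phi$ lies in every maximal subgroup. It is thus contained in the Frattini subgroup, and is nilpotent.

By the first property, a cover inside the symmetric group $S_N$ forces $N\ge2^n-1$.

Next, let $N$ be the least dimension of a cover $G\subset GL(N,F)$, over all algebraically closed fields $F$ of odd characteristic. Suppose that $N<2^{n-1}-1$.

The group $G$ is irreducible. Otherwise, by minimality of $N$, it would act trivially on all composition factors and be unipotent. By Clifford's theorem, $G$ permutes transitively the eigenspaces of any Abelian normal subgroup. There are at most $N<2^n-1$ of these, so there is only one. Hence Abelian normal subgroups consist of scalars.

Suppose first that $\Phi$ consists of scalars. Then $G$ is a perfect central extension of $L$, so $G=L$. Now $L$ contains a subgroup $\mathbb F_2^{\,n-1}$ whose nontrivial characters are permuted transitively by $GL(n-1,2)$. All of them must occur, so $N\ge2^{n-1}-1$, a contradiction.

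Otherwise, take $E\subset\Phi$ minimal among the non-scalar normal subgroups of $G$. It is a non-Abelian $u$-group for some prime $u$, and its centre and Frattini subgroup are scalar. So $V=E/Z(E)$ is a vector space over $\mathbb F_u$, say of dimension $d$. Representatives of distinct elements of $V$ transform by distinct characters under conjugation by $E$. They are therefore linearly independent matrices, and

$$u^d\le N^2. \tag{4}$$

The action of $G$ on $V$ is nontrivial. If it were trivial, conjugation would define a homomorphism from the perfect group $G$ to $\mathrm{Hom}(E,F^\times)$, and $E$ would be central. So $GL(d,u)$ contains a cover. If $u$ is odd, (4) gives $d<3^{d/2}\le N$, against the minimality of $N$.

Thus $u=2$. The commutator is then a nondegenerate alternating form on $V$, so $d=2j$ and the cover lies in $Sp(2j,2)$. Since $L$ has an element of order $2^n-1$, the group $Sp(2j,2)$ has an element of odd order at least $2^n-1$.

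The minimal polynomial of this element is squarefree, and its roots are closed under inversion. Apart from the linear factor, its irreducible factors are of two kinds. A self-reciprocal factor of degree $2i$ has roots of order dividing $2^i+1$. A reciprocal pair of factors of degree $i$ has roots of order dividing $2^i-1$. The numbers $i$ add up to at most $j$. Taking the least common multiple, we get

$$2^n-1\le 2^j\prod_{i\ge1}(1+2^{-i})<3\cdot2^j .$$

Hence $j\ge n-1$, and (4) gives $N\ge2^{n-1}$, again a contradiction. We have shown:

**Lemma 2.** *Let $n\ge5$. If a subgroup of $S_N$ maps onto $L$, then $N\ge2^n-1$. If a subgroup of $GL(N,p)$, with $p$ odd, maps onto $L$, then $N\ge2^{n-1}-1$.*

### 3.3 The number of anyons

Suppose that $N$ anyons support CNOT circuits on $n\ge5$ bits. Let $H$ be the group generated by the braids in question. Its action on the subspaces $W_z$ defines a surjection $\varphi:H\to L$.

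Take $g\in H$ with $\pi(g)=1$, and let $z_1,\dots,z_c$ be a cycle of $\varphi(g)$. On $W_{z_1}\oplus\dots\oplus W_{z_c}$, let $D$ act as $\zeta^i$ on the $i$-th summand, where $\zeta=e^{2\pi i/c}$. Then $DgD^{-1}=\zeta g$, so $\zeta$ is a ratio of two eigenvalues of $g$. By Lemma 1, $c$ is a power of $p$.

It follows that $\varphi(H\cap\ker\pi)$ is a normal $p$-subgroup of $L$, and is therefore trivial. So $\pi(H)$ maps onto $L$, and Lemma 2 applies.

For the vortices of the broken phase the argument is shorter. The pure braids in $H$ act by commuting matrices, so their image in $L$ is an Abelian normal subgroup, which is trivial. Again a subgroup of $S_N$ maps onto $L$.

There is a matching construction for all $k\ge2$. Take one pair of anyons for each $z\in\mathbb F_2^n$, and one reference pair. In the state $|z\rangle$, pair $z$ and the reference pair are triplets fused to the vacuum, and all other pairs are singlets. By rule (c), exchanges of pairs realize every permutation of these states. This proves:

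**Theorem 1.** *Let $n\geq5$, and let $\ell$ be a prime power. If $N$ anyons support CNOT circuits on $n$ bits, then $N\ge2^{n-1}-1$. If $k+2$ is a prime power, then $N\ge2^n-1$. For $k\ge2$, the number $N=2^{n+1}+2$ suffices. The bound $N\ge2^n-1$ also holds for the vortices of the broken phase, at every spin $s$.*

### 3.4 Gates between blocks

An exact CNOT gate in a block encoding would support CNOT circuits with $N=O(n)$, which Theorem 1 forbids. An exact Toffoli gate would give an exact CNOT gate, by keeping one control in the state $|1\rangle$.

Consider now an exact gate $\mathrm{diag}(1,1,1,\lambda)$, where $\lambda$ is a root of unity whose order has a prime factor $u\neq p$. Taking a power, we may assume that $\lambda$ has order $u$. On $n$ blocks, the copies of this gate generate a group $A\cong(\mathbb Z/u)^{n(n-1)/2}$ of diagonal matrices with first entry $1$. The corresponding braids generate a group $H$ that maps onto $A$.

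By Lemma 1, $H\cap\ker\pi$ has trivial image in $A$. Hence $u^{n(n-1)/2}$ divides the order of $GL(N,p)$, and so divides $\prod_{i\le N}(p^i-1)$. Let $\nu$ be the $u$-adic valuation and put $P=p^{2(u-1)}$. Then

$$\nu(p^i-1)\le\nu(P^i-1)=\nu(P-1)+\nu(i).$$

Summing over $i\le N$ gives $n(n-1)/2=O(N)=O(n)$, which fails for large $n$. We conclude:

**Theorem 2.** *If $\ell$ is a power of $p$, no block encoding has an exact CNOT or Toffoli gate. An exact controlled phase gate of finite order has order a power of $p$. In particular, for odd $p$ there is no exact controlled-Z gate.*

Fibonacci anyons are the spin-1 anyons at $k=3$. They therefore have no exact CNOT or controlled-Z braid in any block encoding, with any ancillas.

## 4 Exact Logic Gates

From now on $4\mid k$, so that $r=2\ell$ with $\ell$ odd, and $\ell$ has two distinct prime factors $a<b$.

Two identities drive the construction. First, $q^\ell=-1$ gives $(-q^{-1})^\ell=1$, so by (1)

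$$\sigma_i^{\,\ell}=q^{\ell/4}. \tag{5}$$

Second, let $c$ be $a$ or $b$. By (2), the monodromy of one anyon around a cluster of charge $x=r/c$ satisfies

$$M^{c}=q^{-c/2}q^{\pm r/2}=-q^{-c/2}. \tag{6}$$

Both (5) and (6) are scalars, regardless of the state of the remaining anyons.

### 4.1 One block: the NOT gate

Put $m=r/a-2$. Since $\ell/a$ is odd, $m$ is a positive multiple of four. A block consists of four clusters, listed from left to right:

$$Y\ (m+1\text{ anyons}),\qquad S'\ (m\text{ anyons}),\qquad S\ (m\text{ anyons}),\qquad T\ (\text{one anyon}).$$

It contains $3m+2\le k-2$ anyons.

Let $\Omega$ be the neutral state of $2m+2$ anyons in which the first $m+1$ have maximal spin, and so do the last $m+1$. The charge of each half is $m+2=r/a$, which is allowed. The logical states are

$$|0\rangle:\ \ \Omega\text{ on }Y,S,T,\ \text{ and adjacent singlet pairs in }S';$$

$$|1\rangle:\ \ \Omega\text{ on }Y,S',T,\ \text{ and adjacent singlet pairs in }S.$$

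They are orthogonal, because $S$ has different charges in them.

Let $X$ be a braid that exchanges $S$ and $S'$ by moving each pair of $S'$ past each pair of $S$. In either logical state, one of the two pairs at every such crossing is a singlet. By rule (c), $X$ merely relocates the singlets, whatever the signs of these crossings. The number of pair crossings, $(m/2)^2$, is even, and we choose half of them positive. Then

$$X|0\rangle=|1\rangle,\qquad X|1\rangle=|0\rangle,\qquad e(X)=0. \tag{7}$$

This is the NOT gate.

Phase gates are also easy to obtain. Let $D_1$ be the exchange within a pair of $S$, times the inverse exchange within a pair of $Y$. Let $D_2$ be the full twist of the last three anyons of the block, times the inverse full twist of three adjacent anyons of $Y$. Both have exponent sum zero. Rules (a) and (b) give

$$D_1=\mathrm{diag}(1,-q^{-1}),\qquad D_2=\mathrm{diag}(1,\theta_2/\theta_4)=\mathrm{diag}(1,q^{-3}).$$

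Therefore $Z=D_1^3D_2^{-1}=\mathrm{diag}(1,-1)$. The powers of $ZD_1$ give every phase that is an $r$-th root of unity.

### 4.2 Controlled braids

Number the anyons so that $T$ has position $0$ and $S$ occupies positions $-m,\dots,-1$. Any further anyons, in any state, occupy positions $1,2,\dots$. For even $x$ with $2\le x\le m+2$, let

$$M_x=\sigma_0\sigma_{-1}\cdots\sigma_{2-x}\;\sigma_{2-x}\cdots\sigma_{-1}\sigma_0 .$$

This braid takes anyon $1$ around the last $x-1$ anyons of the block.

Since $a$ and $b$ are coprime, there are integers $\alpha,\beta$ with $a\alpha+b\beta=(\ell+1)/2$. The numbers $r/a$ and $r/b$ are even and at most $m+2$, so we may define

$$K=M_{r/a}^{\,a\alpha}\,M_{r/b}^{\,b\beta}. \tag{8}$$

We evaluate $K$ on two subspaces of the state space of the whole system.

Let $\mathcal H_0$ be the subspace in which $S$ and $T$ together have maximal spin. It contains every state whose control qubit is $|0\rangle$, and it is invariant under $\sigma_1,\sigma_2,\dots$. On $\mathcal H_0$, the cluster encircled by $M_x$ has charge exactly $x$. By (6), both factors of (8) are scalars there, so

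$$K=c_0\quad\text{on }\mathcal H_0, \tag{9}$$

where $c_0$ is a fixed phase.

Let $\mathcal H_1$ be the subspace in which $S$ consists of adjacent singlet pairs. It contains every state whose control qubit is $|1\rangle$, and it is invariant under $\sigma_0,\sigma_1,\dots$. Because $x$ is even, $M_x$ encircles $T$ together with a whole number of singlets. So $M_x=\sigma_0^2$ on $\mathcal H_1$, and (5) gives

$$K=\sigma_0^{\,2(a\alpha+b\beta)}=\sigma_0^{\,\ell+1}=c_1\sigma_0\quad\text{on }\mathcal H_1,\qquad c_1=q^{\ell/4}. \tag{10}$$

Thus $K$ is a pure braid that acts as a single exchange when the control is $|1\rangle$, and as a scalar when it is $|0\rangle$.

This exchange involves $T$ itself, so we still have to transfer it to the target anyons. Define

$$K_1=K\sigma_1K\sigma_1^{-1}K^{-1},\qquad K_{i+1}=(\sigma_i\sigma_{i+1})K_i(\sigma_i\sigma_{i+1})^{-1}\quad(i\ge1).$$

On $\mathcal H_0$, every $K_i$ equals $c_0$ by (9). On $\mathcal H_1$, equation (10) and the braid relation give

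$$K_1=c_1\,\sigma_0\sigma_1\sigma_0\sigma_1^{-1}\sigma_0^{-1}=c_1\sigma_1 .$$

By induction, $K_i=c_1\sigma_i$ on $\mathcal H_1$ for all $i\ge1$.

Given a braid word $g$ in $\sigma_1,\sigma_2,\dots$, let $\Lambda(g)$ be the word obtained by replacing each $\sigma_i$ with $K_i$. For every state $\psi$ of the target anyons,

$$\Lambda(g)\,|0\rangle\otimes\psi=c_0^{\,e(g)}\,|0\rangle\otimes\psi,\qquad \Lambda(g)\,|1\rangle\otimes\psi=c_1^{\,e(g)}\,|1\rangle\otimes g\psi .$$

All the $K_i$ have the same exponent sum as $K$, so $e(\Lambda(g))=e(K)\,e(g)$. We have arrived at the main construction:

**Theorem 3.** *Let $4\mid k$, and let $\ell$ not be a prime power. For every braid $g$ of anyons outside the control block, $\Lambda(g)$ is the controlled-$g$ gate up to a phase gate on the control. If $e(g)=0$, it is exactly the controlled-$g$ gate, and $e(\Lambda(g))=0$.*

### 4.3 Several blocks: the CNOT and Toffoli gates

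The braids $X$ and $Z$ have exponent sum zero. Applying Theorem 3 to two adjacent blocks, we obtain on the code

$$\Lambda(X)=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&0&1\\0&0&1&0\end{pmatrix},\qquad \Lambda(Z)=\mathrm{diag}(1,1,1,-1).$$

The braid $\Lambda(X)$ again has exponent sum zero, so a third block can control it. Hence $\Lambda(\Lambda(X))$ is the Toffoli gate. None of these braids needs an ancilla.

At the first admissible level, $k=28$, we have $\ell=15$, $a=3$, $b=5$ and $m=8$. A qubit has 26 anyons, and we may take $K=M_{10}^{\,3}M_6^{\,5}$. The next admissible levels are $k=40,64,68,76$. Since prime powers have density zero, almost every multiple of four is admissible.

When $4\mid k$ the number $\ell$ is odd, so Theorem 2 excludes all three gates whenever $\ell$ is a prime power. Combining the two sections gives:

**Theorem 4.** *Let $k$ be a positive multiple of four. The following are equivalent:*

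1. *Some block encoding has an exact CNOT gate.*
2. *Some block encoding has an exact controlled-Z gate.*
3. *Some block encoding has an exact Toffoli gate.*
4. *The number $(k+2)/2$ is not a prime power.*

*When they hold, a single encoding with at most $k-2$ anyons per qubit has all three gates, together with NOT.*

The same encoding supports general quantum computation. For $r\geq5$ with $r\ne6,10$, the closure of the braid image on a fusion space of at least three anyons with fixed total charge contains the special unitary group [3]. So any one-qubit gate can be approximated within a block. By the Solovay–Kitaev theorem [23], accuracy $\epsilon$ costs $\mathrm{polylog}(1/\epsilon)$ exchanges at fixed $k$.

Consider a nearest-neighbour circuit with $G$ exact gates of the kinds above and $h$ other one-qubit gates. It is realized to accuracy $\epsilon$ by $O(G+h\,\mathrm{polylog}(h/\epsilon))$ exchanges. Only the $h$ one-qubit gates contribute any error or leakage. Reversible arithmetic, in particular, contributes none.

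## 5 Conclusion

We have shown that exact logic gates in the CSH theory depend on an arithmetic property of the level. When the denominator $\ell$ is a prime power, the braiding matrices reduce modulo that prime to permutations or to free-fermion transformations. These are too few to carry CNOT circuits without exponentially many anyons. The vortex gates of the broken phase are subject to the same bound.

When $\ell$ is odd and has two distinct prime factors, the two scalar identities (6) combine with (5) to give a controlled exchange. Every braid can then be controlled exactly. For levels divisible by four, these two cases exhaust the possibilities.

The levels with $4\nmid k$ at which $\ell$ is not a prime power remain open, beginning with $k=10$ and $k=13$. The obstruction of Section 3 is absent there. However, an exchange is no longer proportional to a power of its square, so the step (10) is unavailable. It would be interesting to know whether Theorem 4 extends to them, and how far the size of the blocks can be reduced.
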